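# Radial symmetry of stationary and uniformly rotating Euler flows with measure vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite signed measure $\omega$ on the unit disc be a weak solution of the two-dimensional Euler equation that rotates with angular velocity $\Omega$. We prove that $\omega$ is radial whenever $\omega-2\Omega\,dx$ has one sign. No regularity, energy bound or condition on the support is assumed. We also prove whole-plane versions. The main step is a local structure theorem for steady flows whose vorticity is a nonnegative measure.

## 1. Introduction

### Weak solutions

Identify $\mathbb R^2$ with $\mathbb C$, write $B_r=B(0,r)$, and let $K(x)=-x/(2\pi|x|^2)$.

Let $u$ be a function on an open set $\mathcal O$ such that $\mu=-\Delta u$ is a signed Radon measure. Given $\xi\in C_c^\infty(\mathcal O;\mathbb R^2)$, choose a neighbourhood $N\Subset\mathcal O$ of its support. In the interior of $N$ we have $\nabla u=K*(\mu|_N)+\nabla h$ with $h$ harmonic. Put

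$$\Lambda_u(\xi)=\frac12\iint_{N\times N,\ x\ne y}(\xi(x)-\xi(y))\cdot K(x-y)\,d\mu\,d\mu+\int\xi\cdot\nabla h\,d\mu. \tag{1}$$

This is independent of $N$. It is the Delort–Schochet interpretation [8, 9] of $\int\xi\cdot\nabla u\,d\mu$, with no self-interaction for point vortices. We call $u$ *steady* if $\Lambda_u(\xi)=0$ whenever $\operatorname{div}\xi=0$.

If $\mu\in L^{4/3}_{\rm loc}$, this is the equation $\operatorname{div}(\mu\nabla^\perp u)=0$. If $\nabla u\in L^2_{\rm loc}$, mollification gives

$$\Lambda_u(\xi)=\int T:\nabla\xi,\qquad T=\nabla u\otimes\nabla u-\tfrac12|\nabla u|^2\,\mathrm{Id}, \tag{2}$$

so it is the usual weak formulation for the velocity $\nabla^\perp u$.

Now let $\mathcal O$ be the unit disc $\mathbb D$ or $\mathbb R^2$, and set respectively

$$G(x,y)=\frac1{2\pi}\log\frac{|1-x\bar y|}{|x-y|},\qquad G(x,y)=\frac1{2\pi}\log\frac{1+|y|}{|x-y|}.$$

A finite signed measure $\omega$ has stream function $u_\omega=\int G(\cdot,y)\,d\omega(y)$. It *rotates with angular velocity $\Omega$* if $\Lambda_{u_\omega}(\xi)+\Omega\int\xi\cdot x\,d\omega=0$ for all divergence-free test fields. Equivalently,

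$$u=u_\omega+\tfrac\Omega2(|x|^2-1) \tag{3}$$

is steady: the two conditions differ by $2\Omega\int\xi\cdot\nabla u\,dx=0$.

### Known results

In the disc, after work of Wang and Zuo [6], Fan, Wang and Zhan [1] proved radial symmetry in two cases:

- $\omega=1_D$, where $\partial D$ consists of finitely many disjoint Jordan curves, and $\Omega\notin(0,\frac12)$;
- $\omega\in C^2(\overline{\mathbb D})$, and $2\Omega\le\inf\omega$ or $2\Omega\ge\sup\omega$.

The range for patches is sharp [7].

In the plane, Gómez-Serrano, Park, Shi and Yao [4] treated patches, and smooth nonnegative compactly supported vorticities with $\Omega\le0$. In [5] they treated positive vortex sheets on finitely many disjoint smooth curves, with $\Omega\le0$. Fan, Wang and Zhan [2] covered finite sums of patches with Jordan boundaries and compactly supported $C^2$ vorticities, and asked whether the smoothness can be relaxed. The best result I know in that direction is due to Fan, Wang, Xie and Zhan [3], who assume $\omega\in C^1\cap L^1\cap L^\infty(\mathbb R^2)$.

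### The new result

**Theorem 1.** *Let $\omega$ be a finite signed measure on $\mathcal O$ that rotates with angular velocity $\Omega$. Suppose that $\omega-2\Omega\,dx$ is nonnegative or nonpositive.*

*(a) If $\mathcal O=\mathbb D$, then $\omega$ is radial about the origin.*

*(b) If $\mathcal O=\mathbb R^2$ and $\Omega=0$, then $\omega$ is radial about some point.*

*(c) If $\mathcal O=\mathbb R^2$, $\Omega\neq0$, and $\omega$ has a bounded density outside some compact set, then $\omega$ is radial about the origin.*

In particular, **every measurable patch $D\subset\mathbb D$ rotating with $\Omega\notin(0,\frac12)$ is radial up to a null set.** To my knowledge the theorem is new already for such patches and for bounded vorticity. It also covers $L^1$ vorticity, rough vortex sheets, fractal measures, infinitely many point vortices, and mixtures of these. I do not know whether the condition at infinity in (c) can be dropped.

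Theorem 1 contains the symmetry results quoted above. To see that the patches of [1] are weak solutions, note that if a Lipschitz function $u$ equals $c$ on a Jordan curve with interior $U$, then $1_U\nabla u=\nabla((u-c)1_U)$ and $\nabla u=0$ Lebesgue-a.e. on the curve. Hence $1_D\nabla u$ is a gradient. The smooth solutions of [1] are weak solutions by Sard's theorem.

### Method

For a smooth steady flow there is a Bernoulli function $F$ with $\nabla F=\mu\nabla u$. When $\mu\ge0$, the isoperimetric inequality bounds $\int F$ from above, and a Pohozaev identity forces equality. This idea goes back to Lions [10] and is applied to Euler flows in [3].

For a measure, $F$ is at first only a distribution, and the velocity need not be defined $\mu$-almost everywhere. Section 3 shows that $F$ is nevertheless a function with rectifiable level sets. Section 4 shows that these consist of closed streamlines on which Stokes' formula holds. Section 5 proves symmetry. The regularisation of $\nabla u$ in Section 3 is in the spirit of the suppressed kernels of Nazarov, Treil and Volberg (see [11]).

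## 2. Preliminaries

On curves and reduced boundaries, integrals and "a.e." refer to $\mathcal H^1$, and inclusions are understood up to $\mathcal H^1$-null sets. We write $\nu_E$ for the *inner* normal on $\partial^*E$, and $W^{(0)}$ for the set of points where $W$ has density zero. For sets of finite perimeter [12, Theorem 16.3],

$$\partial^*(E\setminus W)\setminus\partial^*W=\partial^*E\cap W^{(0)},\quad\text{and }\nu_{E\setminus W}=\nu_E\text{ there}. \tag{4}$$

For a vector field $Y$, put $\mathsf dY=\operatorname{div}Y-i\operatorname{curl}Y=2\bar\partial(Y_1-iY_2)$.

Besides standard $BV$ theory we use the following facts.

**(T1)** [13] For a finite measure $\mu$, the principal value of $K*\mu$ exists a.e. on every rectifiable set.

**(T2)** [14] The interior $U$ of a rectifiable Jordan curve $\Gamma$ has finite perimeter, and $\partial^*U=\Gamma$. If $E$ is bounded and has finite perimeter, then $1_E=\sum_j\pm1_{U_j}$ a.e., where the $U_j$ are interiors of rectifiable Jordan curves $\Gamma_j$. These curves partition $\partial^*E$ up to null sets, and $\nu_E=\pm\nu_{U_j}$ a.e. on $\Gamma_j$, with the same sign as in the sum.

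**(T3)** [15, Chapter 3] A superharmonic function is finite q.e., that is, outside a polar set, and polar sets are $\mathcal H^1$-null. A connected open set is non-thin at its boundary points. Hence two superharmonic functions on $N$ that agree on a connected open $N'\subset N$ also agree on $N\cap\partial N'$. A superharmonic function that is bounded below on a bounded domain, with lower limit at least $c$ at q.e. boundary point, is at least $c$.

**Lemma 2** (F. and M. Riesz). *Let $U$ be the interior of a rectifiable Jordan curve $\Gamma$. If a complex measure $\sigma$ on $\overline U$ annihilates all holomorphic polynomials, then $\sigma|_\Gamma\ll\mathcal H^1$.*

*Proof.* Let $Z\subset\Gamma$ be compact and null. Its preimage under the Riemann map is null, so there is $P\in C(\overline U)$, holomorphic in $U$, with $P=1$ on $Z$ and $|P|<1$ elsewhere [16]. By Mergelyan's theorem, $0=\int P^k\,d\sigma\to\sigma(Z)$. ∎

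From now on $u$ is **superharmonic and steady**, $\mu=-\Delta u\ge0$, and $\Lambda=\Lambda_u$. By de Rham's theorem there is a distribution $F$ with

$$\Lambda(\xi)=-\langle F,\operatorname{div}\xi\rangle.$$

Fix a smooth radial $\phi\ge0$, positive exactly on $B_1$, such that $\rho=\phi^2$ has integral one. Put $\rho_r=r^{-2}\rho(\cdot/r)$ and $F_r=F*\rho_r$. With $N$ and $h$ as in (1), let

$$V_r(x)=\nabla h(x)+\int_{N\setminus\overline B(x,r)}K(x-y)\,d\mu(y),\qquad b(x)=\lim_{r\to0}V_r(x).$$

Call $x$ *regular* if $b(x)$ exists and the measures $\mu_{x,r}=r^{-1}\mu(x+r\,\cdot)$ converge weakly to $\theta(x)\mathcal H^1|_L$, for some line $L\ni0$ and some $\theta(x)\in[0,\infty)$. By (T1) and differentiation of measures, a.e. point of a rectifiable set $\Sigma$ of finite length is regular, with $L$ the tangent line. Moreover $\theta\mathcal H^1|_\Sigma\le\mu$.

**Lemma 3.** *Let $x$ be regular and let $n$ be a unit normal to $L$. As $r\to0$,*

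$$\nabla u(x+ry)\to b(x)-\tfrac12\theta(x)\operatorname{sgn}(y\cdot n)\,n\quad\text{in }L^1_{\rm loc}(dy), \tag{5}$$

$$\sup_{|z-x|\le r}\big|\nabla F_r(z)-b(x)\,(\mu*\rho_r)(z)\big|\le o(1)\,r^{-2}\mu(B(x,2r)). \tag{6}$$

*Proof.* Fix a large $R$ and use $N=\overline B(x,Rr)$ in (1). Since $\mu(B(x,t))=O(t)$, the corresponding field $\nabla h$ equals $b(x)+o(1)+O(1/R)$ at distance $O(r)$ from $x$.

The remaining part of $\nabla u(x+r\,\cdot)$ is $K*(\mu_{x,r}|_{\overline B_R})$. It converges in $L^1_{\rm loc}$ to $\theta K*(\mathcal H^1|_{L\cap B_R})$. Letting $R\to\infty$ gives (5).

For (6), test with $\rho_r(\cdot-z)$ times a unit vector. It remains to bound the double integral in (1). It is at most $Cr^{-3}\mu(B(x,2r))\mu(N)$, which suffices if $\theta=0$.

If $\theta>0$, then $\mu(B(x,2r))\sim4\theta r$. The rescaled kernel is bounded and continuous off the diagonal, and the limit measure has no atoms. So $r$ times the double integral differs by $o(1)$, uniformly in $z$, from the corresponding integral for $\theta\mathcal H^1|_{L\cap B_R}$. That integral is $O(1/R)$, because $\text{p.v.}\int_{-R}^R\frac{ds}{t-s}=O(1/R)$ for $|t|\le2$. ∎

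## 3. The local structure theorem

**Theorem 4.** *Let $u$ be superharmonic and steady in an open set $\mathcal O\subset\mathbb R^2$. Then $F\in L^1_{\rm loc}$, and the sets $E_s=\{F>s\}$ have the following properties.*

*(i) For a.e. $s$, the set $E_s$ has locally finite perimeter and $b=|b|\,\nu_{E_s}\neq0$ a.e. on $\partial^*E_s$.*

*(ii) The measure $\mu_*=\int_{\mathbb R}|b|^{-1}\mathcal H^1|_{\partial^*E_s}\,ds$ satisfies $\mu_*\le\mu$.*

*(iii) For $s$ and $R$ outside fixed null sets, the following holds. If $U\Subset\mathcal O$ has finite perimeter and $\partial^*U\subset\partial^*E_s\cup\partial B_R$, then $\mathsf d(1_U\nabla u)$ is a finite measure.*

*Proof.* The assertions are local. After translating and scaling, assume $\overline B_5\subset\mathcal O$; we prove them in $B_1$. In this proof $\mu$ denotes $\mu|_{B_5}$, and $h,V_r$ correspond to $N=B_5$. Put

$$M=\mu(B_5),\qquad A=M+\int_{B_5}|\nabla u|,\qquad I(z)=A+\int\frac{d\mu(y)}{|z-y|}.$$

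Constants $c,C$ are absolute. We have $|\nabla h|\le CA$ in $B_4$, $\int_{B_4}I\le CA$, and

$$|\Lambda(\xi)|\le CAM\|\nabla\xi\|_\infty\qquad(\xi\in C_c^\infty(B_4)). \tag{7}$$

### Step 1. Estimates at one scale

Suppose that $z\in B_{7/2}$, $r\le1/10$, $\lambda\ge A$, and

$$\mu(\overline B(z,t))\le4\lambda t\quad\text{for all }t\ge r. \tag{8}$$

Summing the bound $|\nabla K(y)|\le C|y|^{-2}$ over dyadic annuli gives, for each fixed $k\geq1$,

$$|V_t(p)-V_r(z)|\le C_k\lambda\quad\text{if }p\in B_4,\ |p-z|\le kr,\ r/k\le t\le kr. \tag{9}$$

Put $a=\mu*\rho_r(z)$ and $\tilde a=r^{-2}\mu(B(z,r))$, so that $a\le C\tilde a$. We claim that

$$|\nabla F_r(z)-aV_r(z)|\le C\lambda\sqrt{a\tilde a},\qquad|\partial_rF_r(z)|\le a|V_r(z)|+C\lambda\sqrt{a\tilde a}. \tag{10}$$

Write $x'=(x-z)/r$ and take $\xi(x)=\rho_r(x-z)P(x')$, where $P$ is a constant unit vector or the identity map. Then $\Lambda(\xi)$ is $P\cdot\nabla F_r(z)$ or $\partial_rF_r(z)$, respectively. Apply (1) with $N=\overline B(z,2r)$. The harmonic field there is $V_r(z)+O(\lambda)$ on $\operatorname{supp}\xi$. Since $\rho=\phi^2$,

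$$|\xi(x)-\xi(y)|\le Cr^{-3}|x-y|\,(\phi(x')+\phi(y')).$$

So the double integral is at most $C\lambda r^{-2}\int\phi(x')\,d\mu\le C\lambda\sqrt{a\tilde a}$. This proves (10).

For Lebesgue-a.e. $z$, (8) holds for all $r$ with $\lambda=I(z)$, and $V_r(z)$ and $\tilde a$ stay bounded as $r\to0$. By (10), the finite limit

$$F^0(z)=\lim_{r\to0}F_r(z)$$

exists a.e. Until Step 6, $E_s$ denotes $\{F^0>s\}$.

### Step 2. Regularisation at a variable scale

Let $\lambda\ge10^3A$ be a power of $2$, and let $\varepsilon\le10^{-3}$ run through a sequence tending to zero. We always let $\varepsilon\to0$ first and then $\lambda\to\infty$. Define

$$r(x)=\max\{r\ge0:\mu(\overline B(x,r/4))\ge\lambda r\},\qquad\ell_0(z)=\max_x\big(r(x)-\tfrac14|x-z|\big).$$

The maxima exist, since $r(\cdot)$ is upper semicontinuous and at most $M/\lambda$. The function $\ell_0\ge r(\cdot)$ is $\frac14$-Lipschitz. Put

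$$S=\{\ell_0=0\},\qquad\ell=\max(\ell_0,\varepsilon).$$

Then (8) holds with $r=\ell(z)$. From now on $a(z)$ and $\tilde a(z)$ refer to this radius. If $|y-z|\le2\max(\ell(y),\ell(z))$, then $\ell(y)$ and $\ell(z)$ differ by a factor of at most two. Fubini's theorem therefore gives

$$\int_Z\tilde a\le C\mu\Big(\bigcup_{z\in Z}B(z,\ell(z))\Big)\le CM. \tag{11}$$

Let $K_r=K*\rho_r$. By Newton's theorem, $K_r=K$ outside $B_r$ and $|K_r|\le\min(|K|,C/r)$. Define

$$f(z)=F_{\ell(z)}(z),\qquad X(z)=\nabla h(z)+\int K_{\ell(y)}(z-y)\,d\mu(y).$$

On $B_{7/2}$ the function $f$ is Lipschitz, $X$ is a smooth gradient, $|X|\le CI$, and $\int|\operatorname{div}X|\le M$.

The kernel $K_{\ell(y)}(z-y)$ equals $K(z-y)$ if $|z-y|>2\ell(z)$, and is $O(1/\ell(z))$ otherwise. Hence, by (8) and (9),

$$|X(z)-V_{\ell(z)}(z)|\le C\lambda,\qquad|X(p)-X(z)|\le C\lambda\ \text{ if }|p-z|\le\ell(z). \tag{12}$$

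For $z\in S$ we have $\ell_0(y)\le|y-z|/4$, so $X(z)=(\nabla u*\rho_\varepsilon)(z)$. This is an average of the $V_t(z)$ with $t<\varepsilon$. Thus $X\to b$ at every point of $S$ where $b$ exists.

By (10), (12) and $|\nabla\ell|\le\frac14$,

$$|\nabla f-aX|\le\tfrac14a|X|+C\lambda\sqrt{a\tilde a}. \tag{13}$$

With $e=a|X|^2+\lambda^2\tilde a$, it follows that

$$\nabla f\cdot X\ge\tfrac12e-C\lambda^2\tilde a,\qquad|\nabla f|^2\le C\tilde a\,e,\qquad|\nabla f|(|X|+\lambda)\le Ce. \tag{14}$$

Let $T_k$ denote truncation at $\pm k$. Integrate $\operatorname{div}X$ against $\eta\,T_kf$, where $0\le\eta\in C_c^\infty(B_{7/2})$ equals one on $B_3$. Using (11) and (14), we obtain

$$\int_{B_3\cap\{|f|<k\}}e\le CkA\qquad(k\ge\lambda^2). \tag{15}$$

### Step 3. Identification of the gradient on $S$

As $\varepsilon\to0$, $f$ converges a.e. to a finite function $f_0$, equal to $F^0$ on $S$. By (11), (14) and (15), $T_kf_0\in BV(B_3)$. Let $\gamma_k$ be its gradient measure. We claim that on $S\cap B_3$,

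$$\gamma_k=\alpha\,b\,\mu,\qquad0\le\alpha\le1,\qquad\alpha b\in L^2(\mu), \tag{16}$$

where $\alpha b$ is understood to vanish at non-regular points.

Let $\tilde\mu$ be a weak limit point of $\tilde a\,dz$. By (14) and (15),

$$\Big|\int\xi\cdot d\gamma_k\Big|\le C\sqrt{kA}\,\|\xi\|_{L^2(\tilde\mu)}\qquad(\xi\in C_c(B_3)).$$

Applying (11) to shrinking neighbourhoods of compact subsets of $S$ gives $\tilde\mu|_S\le C\mu$. So $\gamma_k|_S$ has a density in $L^2(\mu)$.

By the coarea formula, $|\gamma_k|$-a.e. point is regular. By the theorems of Lusin and Egorov, it suffices to identify $\gamma_k$ on a compact set $Z\subset S\cap B_3$ of regular points on which $b$ is continuous and (6) holds uniformly for $r=\varepsilon$. Extend $b|_Z$ continuously to $\tilde b$, and let $Z_\delta$ be the open $\delta$-neighbourhood of $Z$.

On $Z_\varepsilon$ we have $\ell=\varepsilon$, so (6) gives

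$$\big\|\nabla T_kf-1_{\{|f|<k\}}\,\tilde b\;\mu*\rho_\varepsilon\big\|_{L^1(Z_\varepsilon)}\to0.$$

Along a subsequence, $1_{Z_\varepsilon}\nabla T_kf$ therefore converges weakly to $\alpha b\,\mu|_Z$ with $0\le\alpha\le1$.

For $z\in Z_\delta\setminus Z_\varepsilon$ we have $\ell(z)\le\operatorname{dist}(z,Z)$. So (11), (14) and (15) give

$$\int_{Z_\delta\setminus Z_\varepsilon}|\nabla T_kf|\le C\sqrt{kA\,\mu(Z_{2\delta}\setminus Z)}.$$

Letting $\varepsilon\to0$ and then $\delta\to0$ proves (16).

Now apply the coarea formula and let $k\to\infty$. For a.e. $s$, the vector $b$ is a positive multiple of the inner normal a.e. on $\partial^*\{f_0>s\}\cap S\cap B_3$, and

$$\int_{\mathbb R}|b|^{-1}\mathcal H^1|_{\partial^*\{f_0>s\}\cap S\cap B_3}\,ds\le\mu. \tag{17}$$

### Step 4. Cutting out the complement of $S$

We construct an open set $W\supset B_2\setminus S$, independent of $\varepsilon$, and a Lipschitz function $0\le\psi\le1$ such that $Y=\psi X$ satisfies

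$$\mathcal H^1(\partial^*W)+|W|^{1/2}\le CM/\lambda, \tag{18}$$

$$\int_{B_{5/2}}\big(\lambda|\nabla\psi|+|\mathsf dY|\big)\le CA, \tag{19}$$

$$\int_{S\cap B_2}|Y|^2\,d\mu\le C\lambda^2A, \tag{20}$$

$$\int_{\partial^*W}|Y|\le CA. \tag{21}$$

The essential point is that the bounds in (19) and (21) do not depend on $\lambda$.

*The set $W$.* For $z\in B_2\setminus S$, choose $x$ attaining the maximum that defines $\ell_0(z)$, and let $r=r(x)$. Then $|x-z|<4r$. Also $\ell_0(x)=r$, because $r\le\ell_0(x)\le\ell_0(z)+|x-z|/4=r$. Put

$$J(p)=\int_{\overline B(x,10^4r)}\frac{d\mu(y)}{|p-y|}.$$

By (8), $\int_{B(z,20r)}J\le C\lambda r^2$. So there is $R\in[10r,20r]$ such that $D=B(z,R)$ satisfies

$$\int_{\partial D}J\le C\lambda r. \tag{22}$$

Note that $B(x,r)\subset B(z,R/2)$, that $\mu(D)\ge\lambda r$, and that $\ell_0\le7r$ on $\overline D\subset B(x,24r)$.

By Besicovitch's theorem, countably many of these discs $D_j=B(z_j,R_j)$ cover $B_2\setminus S$ with bounded overlap. Thus $\lambda\sum r_j\le CM$. For $W=\bigcup D_j$ we have $\mathcal H^1|_{\partial^*W}\le\sum\mathcal H^1|_{\partial D_j}$, and (18) follows.

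*The function $\psi$.* Let $\Psi(t)=\min(1,(2-|t|)_+)$ and

$$\psi(p)=\Psi\big(f(p+y_\varepsilon)/\lambda^2\big),\qquad|y_\varepsilon|\le\varepsilon/16.$$

For any such $y_\varepsilon$, (19) follows from (12), (14) and (15).

Call $D_j$ *small* if $r_j<10^{-3}\varepsilon$, and put

$$\mu'=\mu|_{S\cap B_2}+\lambda\sum_{\rm small}\mathcal H^1|_{\partial D_j}.$$

If $\mu'(\overline B(p,\varepsilon/16))>0$, then $\ell(p)=\varepsilon$. Every small disc whose boundary meets this ball lies in $B(p,\varepsilon/2)$. By bounded overlap,

$$\mu'(\overline B(p,\varepsilon/16))\le C\mu(B(p,\varepsilon/2))\le C\varepsilon^2a(p).$$

By (12) and (15), the average of $\int\psi|X|^2\,d\mu'$ over $y_\varepsilon$ is therefore at most

$$C\int_{B_3\cap\{|f|<2\lambda^2\}}(|X|^2+\lambda^2)\,a\le C\lambda^2A.$$

Fix $y_\varepsilon$ for which the integral does not exceed its average. This gives (20). By Cauchy–Schwarz it also gives $\sum_{\rm small}\int_{\partial D_j}|Y|\le CA$.

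*The remaining discs.* In view of (19) and bounded overlap, (21) follows once we show that each remaining disc $D=B(z,R)$ satisfies

$$\int_{\partial D}|Y|\le C\lambda r+C\int_D|\mathsf dY|. \tag{23}$$

Here $\varepsilon\le10^3r$. Put $V=V_r(x)$. If $p\in\overline D$ and $|y-x|>10^4r$, then $|p-y|\ge\ell(y)$. Hence $|X-V|\le C(J+\lambda)$ on $\overline D$, and (22) gives

$$\int_{\partial D}|X-V|\le C\lambda r. \tag{24}$$

This proves (23) if $|V|\le C_1\lambda$, where $C_1$ is a large absolute constant. Suppose instead that $|V|>C_1\lambda$.

Let $\bar r=\max(r,\varepsilon)$ and $p\in B(x,r/8)+y_\varepsilon$. Then

$$\tfrac{61}{64}\bar r\le\ell(p)\le2\bar r,\qquad\overline B(x,r/4)\subset\overline B(p,\tfrac7{16}\bar r)\subset B(p,\ell(p)/2).$$

Thus $a(p)\ge c\lambda/r$, while $\tilde a(p)\le C\lambda/r$ and $|X(p)-V|\le C\lambda$. For $C_1$ large, (13) yields

$$\nabla f(p)\cdot V/|V|\ge c\lambda|V|/r.$$

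So on a.e. chord of $B(x,r/8)$ parallel to $V$, the set $\{\psi>0\}$ has length at most $Cr/C_1$. Enlarging $C_1$, we find that $Y$ vanishes on at least half of $B(x,r/8)$.

By averaging over this zero set, there is $p\in B(z,R/2)$ with

$$Y(p)=0,\qquad\int_D\frac{|\mathsf dY|}{|\cdot-p|}\le\frac Cr\int_D|\mathsf dY|.$$

The Cauchy–Pompeiu formula at $p$ then gives

$$\Big|\int_{\partial D}(Y_1-iY_2)(\zeta)\,\frac{\zeta-z}{\zeta-p}\,d\mathcal H^1(\zeta)\Big|\le C\int_D|\mathsf dY|.$$

The fraction has modulus at most $2$ and real part at least $\frac12$. Write $Y=\psi V+\psi(X-V)$. Since $\psi\ge0$, (24) gives

$$|V|\int_{\partial D}\psi\le C\lambda r+C\int_D|\mathsf dY|.$$

Together with (24), this proves (23).

Finally, as $\varepsilon\to0$ the function $1_{W^c}\psi$ tends to $1_{W^c}\Psi(F^0/\lambda^2)$ in $L^1(B_2)$. Since $X=\nabla u*\rho_\varepsilon$ on $B_2\setminus W$, in the iterated limit we have

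$$1_{W^c}\psi\to1,\qquad1_{W^c}Y\to\nabla u\qquad\text{in }L^1(B_2). \tag{25}$$

### Step 5. Proof of (i)–(iii) for $F^0$

In $B_2$ we have $E_s\setminus W=\{f_0>s\}\setminus W$. For a.e. $s$ this set has finite perimeter, and by (4),

$$\Sigma_s^\lambda:=B_2\cap\partial^*(E_s\setminus W)\setminus\partial^*W\ \subset\ \partial^*\{f_0>s\}\cap S.$$

The inner normal on $\Sigma^\lambda_s$ is $\nu=b/|b|$.

The functions $|Y|-Y\cdot b/|b|$ tend to zero at the points of $S\cap B_2$ where $b$ exists and is nonzero. By (20) they are bounded in $L^2(\mu)$ there, so they tend to zero weakly. By (16) and the coarea formula,

$$\int_{-k}^k\int_{\Sigma^\lambda_s}(|Y|-Y\cdot\nu)\,d\mathcal H^1\,ds\to0\qquad(\varepsilon\to0).$$

Pass to a subsequence of $\varepsilon$ along which the inner integral tends to zero for a.e. $s$. Apply the Gauss–Green formula on $E_s\setminus W$ to $\eta Y$, where $0\le\eta\in C_c^\infty(B_2)$ equals one on $B_1$. By (19) and (21), $\int_{\Sigma^\lambda_s}\eta\,Y\cdot\nu\le CA$. Hence, for a.e. $s$ and every $\lambda$,

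$$\limsup_{\varepsilon\to0}\int_{\Sigma^\lambda_s\cap B_1}|Y|\le CA. \tag{26}$$

Let $\tau_\lambda(s)=\int_{\Sigma^\lambda_s}|b|^{-1}$, so that $\int\tau_\lambda\,ds\le M$ by (17). For every $t>0$,

$$\psi\le t|Y|+\min\{1,(t|X|)^{-1}\}.$$

Use (26) and dominated convergence, and then optimise in $t$. This gives $\limsup_\varepsilon\int_{\Sigma^\lambda_s\cap B_1}\psi\le C\sqrt{A\tau_\lambda(s)}$.

By (18) and (19), the variation of $\psi1_{E_s\setminus W}$ in $B_1$ exceeds $\int_{\Sigma^\lambda_s\cap B_1}\psi$ by at most $CA/\lambda$. Now (25), lower semicontinuity and Fatou's lemma yield

$$\int_{\mathbb R}\operatorname{Per}(E_s;B_1)^2\,ds\le CAM. \tag{27}$$

Next, a.e. point $p\in\partial^*E_s\cap B_1$ lies in $W^{(0)}$ for all large $\lambda$. Indeed, $\sum_\lambda\sum_jR_j<\infty$, so a.e. $p$ lies outside $\bigcup_jB(z_j,2R_j)$ for all large $\lambda$. For such $p$ and $\lambda$,

$$|W\cap B(p,t)|\le\pi t\sum_{z_j\in B(p,2t)}R_j.$$

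This is $o(t^2)$ for a.e. $p$, because $\sum R_j\delta_{z_j}$ is singular with respect to $\mathcal H^1|_{\partial^*E_s}$.

By (4), a.e. point of $\partial^*E_s\cap B_1$ thus belongs to $\Sigma^\lambda_s$ for all large $\lambda$, with the same normal. This proves (i). Assertion (ii) follows from (17) and Fatou's lemma.

For (iii), almost every circle $\mathcal C$ in a concentric family satisfies $\int_{\mathcal C\cap B_1}I<\infty$. If $\partial^*U\subset\partial^*E_s\cup\mathcal C$, then in $B_1$ we have

$$\partial^*(U\setminus W)\subset\partial^*W\cup\Sigma^\lambda_s\cup\mathcal C.$$

By (19), (21) and (26),

$$\limsup_{\varepsilon\to0}|\mathsf d(1_{U\setminus W}Y)|(B_1)\le CA+C\int_{\mathcal C\cap B_1}I.$$

The bound is independent of $\lambda$, so (25) proves (iii).

### Step 6. $F=F^0$

By (27) and the relative isoperimetric inequality, $F^0\in L^1(B_1)$.

For large $\lambda$ and small $\varepsilon$, we have $|f|\le\lambda^2$ on half of $B_1$. For $k\ge\lambda^2$, apply the Sobolev inequality to $\min((|f|-k)_+,k)$. With (14) and (15) it gives

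$$k\,|B_1\cap\{|f|>2k\}|\le CA\int_{B_1\cap\{k<|f|<2k\}}\tilde a.$$

Summing over $k=2^i\lambda^2$ gives $\int_{B_1}(|f|-2\lambda^2)_+\le CAM$. Since $f\to F^0$ a.e. outside $W$ and $\lambda^2|W|\le CM^2$,

$$\limsup_{\lambda\to\infty}\limsup_{\varepsilon\to0}\|f-F^0\|_{L^1(B_1)}\le CAM. \tag{28}$$

For $\varphi\in C_c^\infty(B_1)$, put

$$\xi(x)=\int(K-K_{\ell(z)})(x-z)\,\varphi(z)\,dz.$$

Then $\xi\in C_c^\infty(B_2)$ and $\Lambda(\xi)=\langle F,\varphi\rangle-\int f\varphi$.

To bound $\nabla\xi(x_0)$, put $r=\ell(x_0)$ and split the kernel as $(K-K_r)+(K_r-K_{\ell(z)})$. The first part contributes at most $Cr\|\nabla\varphi\|_\infty$. The second vanishes unless $|x_0-z|\le2r$, and its gradient is then $O(r^{-2})$. So

$$\|\nabla\xi\|_\infty\le C\|\varphi\|_\infty+C\|\ell\|_\infty\|\nabla\varphi\|_\infty.$$

Here $\|\ell\|_\infty\to0$. By (7) and (28), $\sigma=F-F^0$ is a measure with $|\sigma|(B_1)\le CAM$.

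This estimate applies, after rescaling, to every small disc centred in $B_1$:

$$|\sigma|(B(x,r))\le C\mu(B(x,5r))\Big(Ar+\int\frac{r\,d\mu(y)}{r+|x-y|}\Big).$$

Cover a compact $Z\subset B_1$ by discs of radius $r$ centred at an $r$-separated subset of $Z$, and let $r\to0$. We get $|\sigma|(Z)\le C\int_Z\mu(\{x\})\,d\mu(x)$. Thus $\sigma$ is purely atomic.

Finally take $\xi_r(y)=(y-x)\eta((y-x)/r)$, with $\eta\in C_c^\infty$ equal to one near $0$. By dominated convergence, $\Lambda(\xi_r)\to0$ and $\langle F,\operatorname{div}\xi_r\rangle\to2\sigma(\{x\})$. Hence $\sigma=0$. ∎

## 4. Closed streamlines

We return to Theorem 1. Replacing $(\omega,\Omega)$ by $(-\omega,-\Omega)$ if necessary, assume $\mu=\omega-2\Omega\,dx\ge0$. We may assume $\mu\neq0$. The function $u$ in (3) is superharmonic and steady.

In cases (a) and (b), $u=\int G(\cdot,y)\,d\mu(y)$. In case (c), finiteness of $\omega$ forces $\Omega<0$, and $\nabla u=\Omega x+O(1)$ at infinity.

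Call $s$ and $R$ *good* if they avoid the exceptional sets in Theorem 4. For a rectifiable Jordan curve $\Gamma\subset\mathcal O$, let $U=U_\Gamma$ be its interior and $n$ its inner normal, and put

$$\mu_\Gamma=\mu|_U+\tfrac12\theta\,\mathcal H^1|_\Gamma.$$

**Lemma 5.** *Let $s,R$ be good and let $\Gamma\subset\partial^*E_s\cup\partial B_R$. Then*

$$\operatorname{div}(1_U\nabla u)=(b\cdot n)\mathcal H^1|_\Gamma-\mu_\Gamma,\qquad\operatorname{curl}(1_U\nabla u)=(n_1b_2-n_2b_1)\mathcal H^1|_\Gamma. \tag{29}$$

*Moreover, $u$ is q.e. constant on each connected relatively open $\gamma\subset\Gamma$ with $\gamma\subset\partial^*E_s$.*

*Proof.* By Theorem 4(iii), $\mathsf d(1_U\nabla u)$ is a measure on $\overline U$. It equals $-\mu$ in $U$. Being the $\bar\partial$-derivative of a compactly supported function, it annihilates holomorphic polynomials. By Lemma 2, its restriction to $\Gamma$ has a density with respect to $\mathcal H^1$.

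We compute this density by blow-up. By (5), at a.e. $x\in\Gamma$ the fields $(1_U\nabla u)(x+ry)$ converge in $L^1_{\rm loc}$ to $1_{\{y\cdot n>0\}}(b-\frac12\theta n)$. This gives (29).

On $\gamma$ the vector $b$ is parallel to $n$ a.e., so the curl vanishes near $\gamma$. By the Schoenflies theorem, each point of $\gamma$ has a simply connected open neighbourhood $N$ such that $N\cap\Gamma\subset\gamma$ and both $N\cap U$ and $N\setminus\overline U$ are connected.

In $N$ the field $1_U\nabla u$ is a gradient whose divergence is a measure. So it equals $\nabla(w_1-w_2)$ with $w_1,w_2$ superharmonic. For some constants $c_1,c_2$,

$$w_1=w_2+c_1\ \text{ in }N\setminus\overline U,\qquad w_1=w_2+u-c_2\ \text{ in }N\cap U.$$

By (T3), both identities hold on $N\cap\Gamma$. Hence $u=c_1+c_2$ q.e. there. Connectedness of $\gamma$ finishes the proof. ∎

For good $s$, let $\mathcal J_s$ be the family of rectifiable Jordan curves $\Gamma\subset\partial^*E_s$ lying in $\mathcal O$ with $n=\nu_{E_s}$ a.e. Testing (29) with $1$ and with the complex coordinate gives

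$$\mu_\Gamma(\mathcal O)=\int_\Gamma|b|,\qquad\int x\,d\mu_\Gamma=\int_\Gamma x\,|b|\qquad(\Gamma\in\mathcal J_s). \tag{30}$$

No rectifiable Jordan curve $\Gamma\subset\partial^*E_s$ in $\mathcal O$ can have $n=-\nu_{E_s}$ a.e., because (29) would then give $\mu_\Gamma(\mathcal O)<0$.

**Lemma 6.** *Let $s$ be good.*

*(i) For $\Gamma\in\mathcal J_s$ there is $c_\Gamma$ with $u=c_\Gamma$ q.e. on $\Gamma$. In $U_\Gamma$, either $u>c_\Gamma$ or $u\equiv c_\Gamma$.*

*(ii) The family $\mathcal J_s$ is countable and partitions $\partial^*E_s$ up to null sets.*

*(iii) If $s>\operatorname{ess\,inf}F$, then the sets $U_\Gamma$, $\Gamma\in\mathcal J_s$, cover almost all of $E_s$.*

*Proof.* Part (i) follows from Lemma 5, (T3) and the strong minimum principle.

Suppose $\Gamma,\Gamma'\in\mathcal J_s$ overlap in positive length. Then $c_\Gamma=c_{\Gamma'}$, and the interiors intersect because the inner normals agree. A.e. on $\Gamma'$ we have $u=c_\Gamma$ and $b\ne0$. By (i), no point of $U_\Gamma$ has both properties. So $\Gamma'$ misses $U_\Gamma$, and $U_\Gamma\subset U_{\Gamma'}$. By symmetry $\Gamma=\Gamma'$. Thus distinct curves are essentially disjoint, and $\mathcal J_s$ is countable.

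Fix $\overline B_{R_0}\subset\mathcal O$ and put $c_0=\min_{\overline B_{R_0}}u$. We claim that

$$\sup_{\partial B_t}u<c_0\quad\text{for a set of radii }t>R_0\text{ of positive measure}. \tag{31}$$

In case (c) this holds because $u\to-\infty$. In the other cases, $\sup_{\partial B_t}u\le u^*(t):=\int G(t,|y|)\,d\mu(y)$.

In case (a), $c_0>0$. By Möbius invariance, $\int_{-1}^1G(t,|y|)\frac{dt}{1-t^2}$ is a finite constant independent of $y$. So $\int_0^1\frac{u^*(t)}{1-t^2}\,dt<\infty$, which gives (31). In case (b), (31) follows from

$$\frac1R\int_R^{2R}u^*\,dt\le C\mu(\mathbb R^2)-\frac1{2\pi}\int\log\frac{R+|y|}{1+|y|}\,d\mu(y)\to-\infty.$$

Choose a good $R$ with $\overline B_R\subset\mathcal O$ such that the radii in (31) have positive measure in $(R_0,R)$. Apply (T2) to $E_s\cap B_R$.

None of the resulting curves meets both $\overline B_{R_0}$ and $\partial B_R$. Otherwise it would contain an open arc in $B_R$ that meets $\overline B_{R_0}$ and ends on $\partial B_R$. By Lemma 5, $u$ is q.e. constant on this arc, and by lower semicontinuity the constant is at least $c_0$. This contradicts the choice of $R$.

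So the curves that meet $\overline B_{R_0}$ lie in $\partial^*E_s$. By the remark after (30), they belong to $\mathcal J_s$. They cover $\partial^*E_s\cap B_{R_0}$, which proves (ii).

Summing over these curves, $1_{E_s}=k+\sum1_{U_\Gamma}$ a.e. in $B_{R_0}$ for some integer $k$. If $s>\operatorname{ess\,inf}F$, then $|B_{R_0}\setminus E_s|>0$ once $B_{R_0}$ is large enough. Then $k\le0$, and (iii) follows. ∎

## 5. Proof of Theorem 1

### The deficit

Define

$$\kappa(x,y)=1_{\{u(y)>u(x)\}}+\tfrac121_{\{u(y)=u(x)\}},\qquad q(x)=\int\kappa(x,y)\,d\mu(y).$$

Since $\kappa(x,y)+\kappa(y,x)=1$, every strict or non-strict superlevel set $\mathcal U$ of $u$ with finite mass satisfies

$$\int_{\mathcal U}q\,d\mu=\tfrac12\mu(\mathcal U)^2. \tag{32}$$

Taking $\mathcal U=\{q=0\}$ shows that $q>0$ $\mu$-a.e.

Let $\Gamma\in\mathcal J_s$. By Lemma 6(i), $\mu_\Gamma\le\kappa(x,\cdot)\mu$ for a.e. $x\in\Gamma$. The isoperimetric inequality, Cauchy–Schwarz and (30) give

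$$4\pi|U_\Gamma|\le\mathcal H^1(\Gamma)^2\le\int_\Gamma|b|\int_\Gamma\frac1{|b|}\le\int_\Gamma\frac q{|b|}. \tag{33}$$

Let $\delta_\Gamma\ge0$ be the difference between the two ends of (33).

Put $m_2=\sum_x\mu(\{x\})^2$ and $M_\infty=\mu(\{u=\infty\})$. All atoms lie in $\{u=\infty\}$. So $M_\infty^2\ge m_2$, with equality only if $\mu|_{\{u=\infty\}}$ is zero or a single atom. By (T3), $\mu_*(\{u=\infty\})=0$.

Let $\mathcal U=\{u>c\}$ have finite mass, with $c=-\infty$ allowed. Call $(\mathcal U,s_0)$ *admissible* if, for a.e. $s>s_0$, almost all of $E_s\cap\mathcal U$ is covered by the $U_\Gamma$ with $\Gamma\in\mathcal J_s$ and $c_\Gamma>c$. For such $s$, Lemma 6 gives

$$\delta_{\mathcal U}(s):=\int_{\partial^*E_s\cap\mathcal U}\frac q{|b|}-4\pi|E_s\cap\mathcal U|\ \ge\sum_{\Gamma\in\mathcal J_s,\ c_\Gamma>c}\delta_\Gamma.$$

Define the deficit

$$\mathcal D(\mathcal U,s_0)=\tfrac12\big(\mu(\mathcal U)^2-m_2\big)-4\pi\int_{\mathcal U}(F-s_0)_+.$$

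Integrating in $s$ and using (32), we obtain

$$\mathcal D(\mathcal U,s_0)\ge\tfrac12(M_\infty^2-m_2)+\int_{\mathcal U\cap\{u<\infty\}}q\,d(\mu-\mu_*)+\int_{s_0}^\infty\delta_{\mathcal U}(s)\,ds. \tag{34}$$

All three terms on the right are nonnegative.

**Lemma 7.** *There are admissible pairs with $\mathcal U_j\uparrow\mathcal O$, $s_j\to\operatorname{ess\,inf}F$ and $\mathcal D(\mathcal U_j,s_j)\to0$. In case (a), moreover, $\int x\,d\mu=0$.*

*Proof.* In cases (a) and (b), put $M=\mu(\mathcal O)$. By Lemma 6(iii), $(\mathcal O,s_0)$ is admissible for every real $s_0\ge\operatorname{ess\,inf}F$. So (34) gives $\int(F-s_0)_+\le M^2/(8\pi)$. Hence the essential infimum is finite, and we normalise it to zero. Then $0\le F\in L^1(\mathcal O)$. We show that $\mathcal D(\mathcal O,0)=0$.

*Case (b).* Test with $\xi=x\,\eta(x/R)$, where $\eta\in C_c^\infty$ equals one near $0$, and let $R\to\infty$. Dominated convergence gives $2\int F=(M^2-m_2)/(4\pi)$, as required.

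*Case (a).* With $H(x,y)=\frac1{2\pi}\log|1-x\bar y|$, we have

$$-\int F\operatorname{div}\xi=\frac12\iint k_\xi\,d\mu\,d\mu, \tag{35}$$

where

$$k_\xi=1_{x\ne y}(\xi(x)-\xi(y))\cdot K(x-y)+\xi(x)\cdot\nabla_xH+\xi(y)\cdot\nabla_yH.$$

If $\xi$ is Lipschitz and vanishes on $\partial\mathbb D$, then $|k_\xi|\le C\operatorname{Lip}\xi$. By dilation, mollification and dominated convergence, (35) holds for all such fields. Take

$$\xi(x)=\chi\big(\log(1/|x|)\big)\,x,\qquad\chi(t)=\min(t/\delta,1).$$

We claim that $k_\xi\le0$. On the diagonal, $k_\xi=-\xi(x)\cdot x/(\pi(1-|x|^2))\le0$. Off the diagonal, by symmetry and continuity we may assume $|x|=e^{-\alpha}$ and $|y|=e^{-\beta}$ with $\alpha>\beta>0$. If $\vartheta$ is the angle between $x$ and $y$, then

$$G=\frac1{4\pi}\log\frac{\cosh(\alpha+\beta)-\cos\vartheta}{\cosh(\alpha-\beta)-\cos\vartheta}.$$

Since $k_\xi=-\chi(\alpha)\partial_\alpha G-\chi(\beta)\partial_\beta G$, this gives

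$$-4\pi k_\xi=\frac{\chi(\alpha)+\chi(\beta)}{\alpha+\beta}\,Q(\alpha+\beta)-\frac{\chi(\alpha)-\chi(\beta)}{\alpha-\beta}\,Q(\alpha-\beta),$$

where

$$Q(t)=\frac{t\sinh t}{\cosh t-\cos\vartheta}=t\coth\frac t2\cdot\frac{\cosh t-1}{\cosh t-\cos\vartheta}.$$

The function $Q$ is positive and increasing. The first coefficient is at least the second, because $\beta\chi(\alpha)\le\alpha\chi(\beta)$. This proves the claim.

For $|x|,|y|<e^{-\delta}$ we have

$$-k_\xi=\frac1{2\pi}1_{x\ne y}+\frac1\pi\operatorname{Re}\sum_{j\ge1}(x\bar y)^j,$$

and each term has nonnegative integral over this region. Since $F\ge0$ and $\operatorname{div}\xi\le2$, letting $\delta\to0$ in (35) gives

$$2\int F\ge\frac{M^2-m_2}{4\pi}+\frac1{2\pi}\Big|\int x\,d\mu\Big|^2.$$

Thus $0\le\mathcal D(\mathcal O,0)\le-|\int x\,d\mu|^2$, and both assertions follow.

*Case (c).* We follow the scheme used at infinity in [3]. Constants may now depend on $\omega$ and $\Omega$, and $(r,\vartheta)$ are polar coordinates.

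Outside a large disc, $u$ is $C^1$, $u_r=\Omega r+O(1)$, and $F$ is locally Lipschitz with $\nabla F=(\omega-2\Omega)\nabla u$. So for very negative $c$, the set $\mathcal U=\{u>c\}$ is bounded by a $C^1$ radial graph on which $F$ equals a constant $s_c$. On a.e. ray we have $\int^\infty|\omega|\,r\,dr<\infty$. Integrating $F_r=(\omega-2\Omega)u_r$ along such a ray shows that $s_c\to-\infty$.

For good $s>s_c$ we have $E_s\cap\mathcal U\Subset\mathcal U$. By (T2) and the remark after (30), $(\mathcal U,s_c)$ is admissible.

Let $\xi=x\eta$, where $\eta\in C_c^\infty$ equals one near the closure of the large disc. Apply (2) to mollifications of $u$. Near the atoms, the kernel in (1) extends continuously to the diagonal with value $-1/(2\pi)$. Since $T$ is trace-free, the limit is

$$\Lambda(\xi)-\frac{m_2}{4\pi}=\int x\cdot T\nabla\eta.$$

Let $\eta$ tend to $1_{\mathcal U}$ by mollification. With $n_+$ the outer normal, this gives

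$$2\int_{\mathcal U}(F-s_c)=\frac\Pi2-\frac{m_2}{4\pi},\qquad\Pi=\int_{\partial\mathcal U}|\nabla u|^2\,x\cdot n_+.$$

By the divergence theorem and Cauchy–Schwarz,

$$\mu(\mathcal U)^2\le\Pi\int_{\partial\mathcal U}\frac1{x\cdot n_+}=\Pi\Big(2\pi+\int_{\partial\mathcal U}\frac{u_\vartheta^2}{r^2u_r^2}\,d\vartheta\Big).$$

For large $R$, the curve $\partial\mathcal U$ lies in $\mathcal A_R=\{R<r<2R\}$ for an interval of values $c$ of length at least $|\Omega|R^2$. For these values, $\Pi\le CR^4$, and hence $\mathcal D(\mathcal U,s_c)\le C\int_{\partial\mathcal U}u_\vartheta^2\,d\vartheta$. Averaging in $c$, we find a value for which

$$\mathcal D(\mathcal U,s_c)\le C\int_{\mathcal A_R}(u_\vartheta/r)^2\,dx.$$

Here $u_\vartheta/r$ is the angular component of $K*\omega$. On $\mathcal A_R$, the angular component of $K(x-y)$ is $O(|y|/R^2)$ for $|y|\le R/4$, and $O(1/R)$ for $|y|\ge8R$. These two regions therefore contribute $o(1/R)$ to $u_\vartheta/r$.

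Let $m_R=|\omega|(\{R/4<|y|<8R\})$. Since $\omega$ is bounded on this annulus, its contribution has squared $L^2(\mathcal A_R)$ norm at most

$$C\iint\log\frac{CR}{|y-y'|}\,d|\omega|\,d|\omega|\le C(m_R^2\log R+m_R),$$

where both integrals are over the annulus. Since $\sum_km_{2^k}<\infty$, we have $\liminf_k k\,m_{2^k}=0$. So the deficit tends to zero along a sequence $R\to\infty$. ∎

### The case of equality

Combine Lemma 7 with (34), using Fatou's lemma and the fact that $q>0$ $\mu$-a.e. We obtain

$$\mu=\mu_*+m\,\delta_p$$

for some point $p$ and some $m=M_\infty\ge0$. We also obtain $\delta_\Gamma=0$ for all $\Gamma\in\mathcal J_s$, for a.e. $s$. Discard the other values of $s$.

Equality in (33) says that $\Gamma$ is a circle, that $|b|$ is a.e. constant on it, and that

$$\mu_\Gamma=\kappa(x,\cdot)\mu\quad\text{for a.e. }x\in\Gamma.$$

Thus $\mu_*$ is a superposition of uniform measures on circles. It remains to show that they are concentric.

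Let $\beta(x)$ be the barycentre of $\kappa(x,\cdot)\mu$. By (30), $\beta(x)$ is the centre of $\Gamma$ for a.e. $x\in\Gamma$. If $m>0$, then $\beta(p)=p$.

If there are no circles, $\mu$ is a point mass. Otherwise fix a circle $\Gamma_0$ and put $\mu_0=\mu|_{\{u\ge c_{\Gamma_0}\}}$. Since $\mu_{\Gamma_0}\le\mu_0\le2\mu_{\Gamma_0}$, this measure is nonzero and compactly supported. Let $o$ be its barycentre. Then

$$\begin{aligned}0=\frac12\Big|\int(x-o)\,d\mu_0\Big|^2&=\iint\kappa(x,y)\,(x-o)\cdot(y-o)\,d\mu_0\,d\mu_0\\&=\int q\,(x-o)\cdot(\beta-o)\,d\mu_0=\int q\,|\beta-o|^2\,d\mu_0.\end{aligned}$$

The last equality holds because $q$ and $\beta$ are a.e. constant on each circle, and the mean of $x$ on that circle is $\beta$.

Hence $\beta=o$ $\mu_0$-a.e., and $\mu_0$ is radial about $o$. The measures $\mu_0$ for different choices of $\Gamma_0$ are nested, so $o$ does not depend on $\Gamma_0$. They exhaust $\mu$, so $\mu$ is radial about $o$. This proves (b).

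In case (a), $\int x\,d\mu=0$, so the centre is the origin. Therefore $\omega=\mu+2\Omega\,dx$ is radial about the origin.

In case (c), $\mu$ has infinite mass, so there is a circle centred at $o$ on which $u$ is a.e. constant. Since $\omega$ is radial about $o$, so is $u_\omega$. By (3), $\Omega|x|^2$ is constant on this circle. Hence $o=0$. ∎
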